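\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\K}{K_\pi}
\newcommand{\saw}[1]{(\!(#1)\!)}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\spec}{Spec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{introtheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

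\title[Jumping Numbers and Infinitely Near Points]{Jumping Numbers and Infinitely Near Points\\ on Algebraic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how much of the resolution of an ideal on a normal complex surface can be recovered from its jumping numbers. An explicit trigonometric sum over the jumping numbers is shown to count the free infinitely near points of each multiplicity $k \geq 2$ below the order of the ideal. When $k$ is at most half of the order, the error is bounded by a constant depending only on the surface; on a smooth surface the optimal constant is $4$. It follows that two reduced plane curves with the same spectrum, one of which has multiplicity $m$, have the same list of multiplicities at infinitely near singular points apart from $O(m \log m)$ entries.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

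The multiplier ideals $\J(X,\fa^\lambda)$ of an ideal $\fa$ on a complex variety $X$ shrink as $\lambda$ grows, and the values of $\lambda$ at which they do so are its jumping numbers \cite{ELSV}. When $\fa$ has finite colength, each jumping number carries a multiplicity measuring the size of the jump. The same is true of the jumping numbers less than one of a reduced plane curve, and these form the part of the Hodge spectrum lying in $(0,1)$; see \cite{Bud} and the survey \cite{vS}. We will call two ideals or curves \emph{isospectral} if they have the same jumping numbers in $(0,1)$ with the same multiplicities.

\smallskip

On a surface, the passage from a log resolution to the jumping numbers is well understood. Tucker \cite{Tuc} gave an algorithm at rational singularities. The multiplier ideals and the multiplicities were later computed in \cite{AAD} and \cite{AADG}, and the multiplicities on an arbitrary normal surface in \cite{KLN}. The present article is concerned with the opposite direction: given the jumping numbers, what can be said about the resolution?

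\smallskip

For an analytically irreducible plane curve there is a complete answer, as J\"arvilehto \cite{Jar} showed that the jumping numbers determine the equisingularity class. For reducible curves this fails, by the examples of Schrauwen, Steenbrink, and Stevens \cite{SSS}, and Kerner \cite{Ker} has produced many more isospectral curves by cutting and regluing resolution graphs. We will show that these rearrangements preserve something concrete, and that up to a bounded error every isospectral pair must preserve it: the number of free infinitely near points of each multiplicity.

\smallskip

We briefly summarize our definitions. Let $R$ be the local ring at a closed point of a normal complex surface, with maximal ideal $\fm$ and multiplicity $e(R)$. Let $\fa \subseteq \fm$ be of finite colength, or the ideal of a reduced curve. Write $m$ for the minimum of $v(\fa)/v(\fm)$ over the divisorial valuations centered at $\fm$; on a smooth surface this is the order of $\fa$. Fix a log resolution $X_0$ of $\fm$, and let $\varepsilon$ be the number of singular points of its reduced exceptional divisor. A point on or infinitely near to $X_0$ is \emph{free} if it lies on exactly one exceptional curve. For $k \geq 2$, let $L(k)$ be the number of free points at which the transform of $\fa$ has multiplicity $k$. Here a point at which the transform is tangent to the exceptional curve is shared among several values of $k$, with weights adding up to one (Definition~\ref{def:L}). On the side of the jumping numbers, put
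\[
\Theta(k) = \frac{2\pi}{k} \sum_{d \mid k} \frac{\mu(d)}{d} \sum_{0<\lambda<1} \mult(\lambda) \sin \frac{2\pi k \lambda}{d},
\]
where $\mu$ is the M\"obius function. The following statement collects Theorems \ref{thm:main} and \ref{thm:sequence}.

\begin{introtheorem}
Let $k$ be an integer with $2 \leq k < m$, and set $B(\theta) = (1 - \pi\theta \cot \pi\theta)/\theta^2$.
\begin{enumerate}[(i)]
\item
If $R$ is regular and $X_0$ is the blow-up of $\fm$, then
\[
0 < \Theta(k) - L(k) \leq B(k/m).
\]
In particular, the error is at most $4$ whenever $k \leq m/2$.
\item
On any normal surface singularity,
\[
| \Theta(k) - L(k) | \leq \frac{15}{\pi^2} \bigl( e(R)\, B(k/m) + \varepsilon \bigr).
\]
\item
Suppose $C$ and $C'$ are isospectral reduced plane curve singularities of multiplicities $m \leq m'$. If $n_j$ and $n_j'$ are the numbers of their infinitely near points of multiplicity $j$, then
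\[
\sum_{j \geq 2} | n_j - n_j' | \leq 2m \log m + 25 m.
\]
\end{enumerate}
\end{introtheorem}

Nothing is assumed about the number of branches, their Puiseux exponents, or their contacts. For a fixed $m$ the numbers $L(k)$ and $n_j$ can be arbitrarily large, whereas the errors above do not grow with them. The function $B$ cannot be replaced by a smaller continuous function (Example~\ref{ex:cone}). Nor can one hope to locate the points which are being counted, since isospectral curves may distribute them among the branches in arbitrarily different ways (Example~\ref{ex:swap}).

\smallskip

The proof expands the sum $\Theta(k)$ over lattice vectors attached to the edges of the resolution graph. The vectors which annihilate the coefficients of $\fm$ give exactly $L(k)$. All of the others together are controlled by a conservation law on the graph, regardless of its size. Both tools have precedents. Fourier expansions and Dedekind sums have long been applied to the signatures of curve singularities and their links; see for instance \cite{Nem}, \cite{Bor}, and \cite{BS}. The conservation law is a combinatorial form of the Laplacian on the valuative tree of Favre and Jonsson \cite{FJ}. The identification of the main term and the uniform estimate appear to be new.

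\smallskip

Two questions are left open. We do not know whether isospectral curves have exactly the same numbers $L(k)$. We also do not prove that they always have the same multiplicity. The latter is stated in \cite{Ker}, in a list of applications for many of which the proofs are deferred; we know of no complete proof, and do not use it. Theorem~\ref{thm:mult} recovers the multiplicity from the signs of $\Theta$ under an additional arithmetic hypothesis.

\smallskip

The article is organized as follows. Section 2 fixes notation and recalls the formula for the multiplicities. Section 3 defines $L(k)$ and $\Theta(k)$ and gives two motivating examples. In Section 4 we derive a trace formula and identify its main term, and in Section 5 we bound the remainder. Section 6 contains computations, including the sharpness of the bound. The final section is devoted to plane curves.

\section{Multiplier Ideals on Normal Surface Singularities}

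The following notation is used throughout. Let $(R,\fm)$ be the local ring at a closed point of a normal complex algebraic surface, and $X = \spec(R)$. Let $\fa \subseteq \fm$ be a nonzero ideal whose zero scheme is reduced away from the closed point. This includes both ideals of finite colength and ideals of reduced curves.

\smallskip

Fix a log resolution $X_0 \to X$ of $\fm$, and let $\varepsilon$ be the number of singular points of its reduced exceptional divisor. When $X$ is smooth, we always take $X_0$ to be the blow-up of the closed point, so that $\varepsilon = 0$. Let $\pi : Y \to X$ be a log resolution of $\fa$ obtained from $X_0$ by blowing up closed points. Denote its exceptional curves by $E_i$ and their genera by $g_i$, and write
\[
\fa \cO_Y = \cO_Y(-F - F'), \qquad \fm \cO_Y = \cO_Y(-Z), \qquad F = \sum N_i E_i, \qquad Z = \sum b_i E_i,
\]
where $F'$ is reduced and has no exceptional components. The integers
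\[
\rho_i = -F \cdot E_i \qquad \text{and} \qquad \zeta_i = -Z \cdot E_i
\]
are non-negative, and $e(R) = -Z \cdot Z = \sum b_i \zeta_i$. We set $m = \min_i N_i/b_i$. The relative canonical divisor $\K = \sum \kappa_i E_i$ is the exceptional $\Q$-divisor with $\K \cdot E_i = K_Y \cdot E_i$ for all $i$. It is integral when $R$ is Gorenstein.

\begin{definition}
For $0 < \lambda < 1$, the \emph{multiplier ideal} is $\J(X,\fa^\lambda) = \pi_* \cO_Y(\lceil \K - \lambda F \rceil)$. The \emph{multiplicity} of $\lambda$ is
\[
\mult(\lambda) = \dim_\C \J(X,\fa^{\lambda - \eta}) / \J(X,\fa^\lambda) \qquad (0 < \eta \ll 1),
\]
and $\lambda$ is a \emph{jumping number} if this is nonzero.
\end{definition}

The divisor $F'$ has been omitted because $\lceil -\lambda F' \rceil = 0$ in this range. As $-F$ is $\pi$-nef, the relative Kawamata--Viehweg theorem \cite[Theorem 1-2-3]{KMM} gives \emph{local vanishing}: $R^1\pi_*\cO_Y(\lceil \K - \lambda F \rceil) = 0$.

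\smallskip

We record the numerical data on a graph $\Gamma$. It has an \emph{exceptional vertex} $i$ for each $E_i$, and an edge for each point where two exceptional curves meet. In addition, we attach $\rho_i$ edges called \emph{arrows} to the vertex $i$. Each arrow ends at a new vertex $j$, for which we put
\[
N_j = 1, \qquad b_j = 0, \qquad \kappa_j = 0.
\]
There is at least one arrow, since $\sum \rho_i N_i = -F \cdot F > 0$. For a plane curve, the arrows correspond to the branches. A sum over $j \sim i$ will always run over all of the edges at $i$, including arrows, and $w_i$ denotes the number of these edges. The definitions of $\rho_i$ and $\zeta_i$ say that at every exceptional vertex
\begin{equation}
\label{eq:balance}
\sum_{j \sim i} N_j = -N_i\, E_i \cdot E_i \qquad \text{and} \qquad \sum_{j \sim i} b_j = -b_i\, E_i \cdot E_i - \zeta_i.
\end{equation}

Let $\saw{x}$ be the sawtooth function, equal to $\{x\} - \frac12$ for $x \notin \Z$ and to $0$ for $x \in \Z$. The next proposition is a symmetric form of \cite[Theorem 4.1]{AADG}; see \cite{KLN} for singularities which are not rational. We include the short proof.

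\begin{proposition}
\label{prop:mult}
For $0 < \lambda < 1$,
\[
\mult(\lambda) = \sum_{i \,:\, \lambda N_i - \kappa_i \in \Z} \Bigl( g_i - 1 + \frac{w_i}{2} + \sum_{j \sim i} \saw{\lambda N_j - \kappa_j} \Bigr),
\]
where $i$ runs over exceptional vertices.
\end{proposition}

\begin{proof}
Let $H$ be the sum of those $E_i$ with $\lambda N_i - \kappa_i \in \Z$. For small $\eta > 0$, the divisor $D = \lceil \K - (\lambda - \eta) F \rceil$ satisfies
\[
D = \lceil \K - \lambda F \rceil + H = \K - \lambda F + \{ \lambda F - \K \} + H.
\]
Local vanishing applies to both $D$ and $D - H$, so $\mult(\lambda) = \chi(\cO_H(D)) = D \cdot H + \chi(\cO_H)$. By adjunction $(\K + H) \cdot H = -2\chi(\cO_H)$, and therefore
\[
\mult(\lambda) = -\chi(\cO_H) + \sum_{E_i \leq H} \sum_{j \sim i} \{ \lambda N_j - \kappa_j \}.
\]
Here the arrows account for the term $-\lambda F \cdot H$. Now $-\chi(\cO_H)$ is $\sum_{E_i \leq H} (g_i - 1)$ plus the number of edges with both ends in $H$. Assign one half of each such edge to each of its ends. The contribution of every $j \sim i$ then becomes $\saw{\lambda N_j - \kappa_j} + \frac12$.
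\end{proof}

\section{Counting Free Infinitely Near Points}

Let $p$ be a closed point of $X_0$, or of a surface obtained from $X_0$ by blowing up closed points. We identify two such points when they have the same local ring. The point $p$ is \emph{free} if it lies on exactly one exceptional curve $E$, and is a \emph{satellite} point otherwise.

\smallskip

Suppose $p$ is free, and choose local coordinates $x,y$ at $p$ with $E = \{x = 0\}$. For $0 \leq t \leq 1$, let $v_{p,t}$ be the monomial valuation giving $x$ weight $1$ and $y$ weight $t$. Because $t \leq 1$, it does not depend on the choice of coordinates. The function
\[
\nu_p(t) = v_{p,t}(\fa)
\]
is concave and piecewise linear on $[0,1]$, with non-negative integer slopes.

\begin{definition}
\label{def:L}
For an integer $k \geq 2$, let $L(k)$ be the sum, over all free points $p$, of the length of the subinterval of $[0,1]$ on which $\nu_p$ has slope $k$.
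\end{definition}

If $p$ is not blown up in passing from $X_0$ to $Y$, then in suitable coordinates $\fa$ is generated at $p$ by $x^N$ or by $x^N y$, and $\nu_p$ has slope $0$ or $1$. Thus the sum is finite, and may be computed on $Y$.

\smallskip

To see that $L(k)$ is a count of points, suppose $\fa$ defines a plane curve $C$ whose strict transform has multiplicity $m_p$ at $p$. Then $\nu_p(1) - \nu_p(0) = m_p$. If the strict transform is not tangent to $E$, its equation contains the monomial $y^{m_p}$, and $\nu_p$ has constant slope $m_p$. Such a point adds $1$ to $L(m_p)$. A point of tangency instead divides its weight among the slopes of $\nu_p$.

\begin{definition}
For an integer $k \geq 1$, set
\[
T(k) = \frac{2\pi}{k} \sum_{0 < \lambda < 1} \mult(\lambda) \sin (2\pi k \lambda)
\qquad \text{and} \qquad
\Theta(k) = \sum_{d \mid k} \frac{\mu(d)}{d^2}\, T(k/d).
\]
\end{definition}

This agrees with the formula for $\Theta(k)$ in the introduction. In our first example, everything can be computed in closed form.

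\begin{example}
\label{ex:D}
Let $C$ be the plane curve $x(y^2 - x^{2q}) = 0$ with $q \geq 2$, and put $N = 2q+1$. Then $m = 3$, and there are $L(2) = q - 1$ free double points. By Proposition~\ref{prop:mult}, the jumping numbers less than one are $1 - j/N$ for $j = 1, \ldots, q$, each with multiplicity one. Summing the sines gives
\[
\Theta(2) = \frac{\pi}{4} \cot \frac{\pi}{2N} + \frac{\pi}{2} \tan \frac{\pi}{N},
\qquad
\Theta(3) = \frac{\pi}{9} \Bigl( \cot \frac{\pi}{2N} - 3 \cot \frac{3\pi}{2N} \Bigr).
\]
As $q$ grows, $\Theta(2)$ and $L(2)$ both tend to infinity, while their difference tends to $\frac32$.
\end{example}

The second example uses the kind of exchange found in \cite{SSS} and \cite{Ker}. It explains why we add up the points of multiplicity $k$ over the whole resolution.

\begin{example}
\label{ex:swap}
For $q \geq 3$ and $q' \geq 5$, let $C_{q,q'}$ be the plane curve
\[
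(y - x^2)(y^2 - x^{2q})(x - y^4)(x^2 - y^{2q'}) = 0.
\]
Its multiplicity is $6$. In one tangent direction it has one triple point followed by $q - 2$ double points. In the other it has three triple points followed by $q' - 4$ double points.

By \eqref{eq:balance}, the vertices of valence two contribute nothing to the formula in Proposition~\ref{prop:mult}. Four exceptional vertices remain. Two of them have $N = 9$ and $N = 15$, with neighboring values $N - 3$, $N + 2$, and $1$. The other two have $N = 2q + 5$ and $N = 2q' + 7$, with neighboring values $N - 2$, $1$, and $1$. Interchanging the last two values of $N$ shows that $C_{q,q'}$ and $C_{q'+1,\,q-1}$ are isospectral whenever $q \geq 6$. Arbitrarily many double points can be moved from one tangent direction to the other in this way, but their total number $L(2) = q + q' - 6$ does not change.
\end{example}

\section{A Trace Formula for Jumping Numbers}

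We now express $T(k)$ in terms of the graph $\Gamma$. For an edge $e$ with ends $i$ and $j$, define the \emph{value} and the \emph{height} of a vector $(u,v) \in \Z^2$ to be
\[
uN_i + vN_j \qquad \text{and} \qquad ub_i + vb_j,
\]
respectively. Let $\cS_e(k)$ be the set of vectors of value $k$ with $uv \neq 0$.

\begin{theorem}
\label{thm:trace}
Let $k \geq 1$ be an integer, and suppose either that $k < m$ or that $\K$ is integral. Then
\[
T(k) = -\sum_{e} \sum_{(u,v) \in \cS_e(k)} \frac{\cos 2\pi(u\kappa_i + v\kappa_j)}{uv} + \frac{1}{k^2} \Bigl( F \cdot F + \sum_{N_i \mid k} N_i^2\, E_i \cdot E_i \Bigr).
\]
The series converge absolutely. The last sum runs over exceptional vertices, and is empty if $k < m$.
\end{theorem}

\begin{proof}
For every vertex $i$, including the ends of the arrows, regard $s_i(\lambda) = \saw{\lambda N_i - \kappa_i}$ as a function on $\R/\Z$. Its derivative as a distribution is $N_i - D_i$, where $D_i$ is the sum of the unit masses at the $N_i$ points where $\lambda N_i - \kappa_i \in \Z$. Since $N_i \geq m$ at exceptional vertices, either hypothesis guarantees that $\kappa_i \in \Z$ whenever $N_i$ divides $k$. It follows that $\int \sin(2\pi k\lambda)\, dD_i = 0$ for all $i$.

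For an edge $e$ with ends $i$ and $j$, consider the measure $\sigma_e = s_j D_i + s_i D_j$. The sine vanishes at $\lambda = 0$, which is the support of $D_j$ when $j$ is the end of an arrow. Hence Proposition~\ref{prop:mult} gives
\[
T(k) = \frac{2\pi}{k} \sum_e \int \sin(2\pi k\lambda)\, d\sigma_e.
\]
We claim that
\[
(s_i s_j)' = N_i s_j + N_j s_i - \sigma_e.
\]
This is the product rule, except at a common discontinuity of $s_i$ and $s_j$. At such a point both one-sided limits of $s_i s_j$ are $\frac14$ and $\sigma_e$ has no mass, so the formula holds there as well. Integrating by parts, we obtain
\begin{equation}
\label{eq:parts}
\int \sin(2\pi k\lambda)\, d\sigma_e = 2\pi k \int_0^1 s_i s_j \cos(2\pi k\lambda)\, d\lambda + \int_0^1 (N_i s_j + N_j s_i) \sin(2\pi k\lambda)\, d\lambda.
\end{equation}

Now use the expansion $\saw{x} = -\sum_{u \neq 0} \exp(2\pi \sqrt{-1}\, ux)/(2\pi \sqrt{-1}\, u)$ in $L^2(\R/\Z)$. By Parseval's identity,
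\[
\int_0^1 s_i s_j \cos(2\pi k\lambda)\, d\lambda = -\frac{1}{4\pi^2} \sum_{(u,v) \in \cS_e(k)} \frac{\cos 2\pi(u\kappa_i + v\kappa_j)}{uv},
\]
and the series converges absolutely by the Cauchy--Schwarz inequality. This gives the first term in the statement. The same expansion shows that $\int_0^1 s_i \sin(2\pi k\lambda)\, d\lambda$ is $-N_i/(2\pi k)$ if $N_i$ divides $k$, and is zero otherwise. The last integral in \eqref{eq:parts} therefore contributes
\[
-\frac{1}{k^2} \sum_{N_i \mid k} N_i \sum_{j \sim i} N_j
\]
to $T(k)$, where $i$ runs over all vertices. The ends of the arrows together give $F \cdot F/k^2$, and an exceptional vertex gives $N_i^2\, E_i \cdot E_i/k^2$ by \eqref{eq:balance}.
\end{proof}

\begin{remark}
\label{rem:mobius}
Passing from $T$ to $\Theta$ has two effects. For $k \geq 2$ it removes the term $F \cdot F/k^2$, because $\sum_{d \mid k} \mu(d) = 0$. When $\K$ is integral, it also restricts the sum over $\cS_e(k)$ to the primitive vectors, since multiplying a vector by $d$ divides $1/uv$ by $d^2$. Note further that if $k \leq m$, then every vector in $\cS_e(k)$ has $uv < 0$, as one end of $e$ has $N_i \geq m$.
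\end{remark}

The main term comes from the vectors of height zero. Blowing up a free point adds an edge to the graph, while blowing up a satellite point subdivides one. Thus every edge other than an arrow lies in exactly one chain of one of two kinds. Each free point $p \in E$ which is blown up gives a \emph{free chain}, joining $E$ to the exceptional curve $E_p$ of $p$. Each of the $\varepsilon$ singular points of the exceptional divisor of $X_0$ gives an \emph{old chain}.

\begin{proposition}
\label{prop:zero}
Let $k \geq 1$.
\begin{enumerate}[(i)]
\item
On a free chain, every vector of height zero has $u\kappa_i + v\kappa_j \in \Z$. Let $T_0(k)$ be the sum of $1/|uv|$ over the vectors of height zero in $\cS_e(k)$, for all edges $e$ of all free chains. Then
\[
\sum_{d \mid k} \frac{\mu(d)}{d^2}\, T_0(k/d) = L(k) \qquad \text{for } k \geq 2.
\]
\item
The corresponding sum over the old chains is at most $\varepsilon$.
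\item
If $e$ is an arrow, no vector in $\cS_e(k)$ has height zero.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Consider the free chain of $p \in E$, with coordinates $x,y$ as in Section 3. Its curves correspond to monomial valuations with coprime weights $(\alpha,\beta)$, where $0 \leq \beta \leq \alpha$. The ends $E$ and $E_p$ have weights $(1,0)$ and $(1,1)$. Let $E_i$ and $E_j$ be consecutive, with weights $(\alpha,\beta)$ and $(\alpha',\beta')$ satisfying $\alpha\beta' - \alpha'\beta = 1$. Put $t = \beta/\alpha$ and $t' = \beta'/\alpha'$, so that $t' - t = 1/\alpha\alpha'$. These intervals $[t,t']$ subdivide $[0,1]$. The valuations $v_{p,\tau}$ with $t \leq \tau \leq t'$ are monomial at $E_i \cap E_j$, where $\fa$ is generated by a monomial. Hence $\nu_p$ is linear on $[t,t']$, say with slope $s$.

Since $\fm$ is generated at $p$ by $x^{b_E}$, we have
\[
b_i = \alpha\, b_E, \qquad N_i = \alpha\, \nu_p(t), \qquad \kappa_i + 1 = \alpha(\kappa_E + 1) + \beta,
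\]
and similarly for $j$. The vectors of height zero are therefore the multiples $n(-\alpha',\alpha)$ with $n \in \Z$. The identity $-\alpha'(\kappa_i + 1) + \alpha(\kappa_j + 1) = 1$ proves the first assertion. The vector $n(-\alpha',\alpha)$ has value $n\alpha\alpha'(\nu_p(t') - \nu_p(t)) = ns$, and for it $1/|uv| = (t' - t)/n^2$. Thus
\[
T_0(k) = \sum_{n \mid k} \frac{L_Y(k/n)}{n^2},
\]
where $L_Y(s)$ is the total length of the intervals of slope $s$ on the free chains. We saw after Definition~\ref{def:L} that $L_Y(s) = L(s)$ for $s \geq 2$, so M\"obius inversion finishes the proof.

\smallskip

(ii) Let $b$ and $b'$ be the coefficients of $Z$ at the ends of an old chain, and let $c = \gcd(b,b')$. Subdividing an edge inserts the coefficient $b_i + b_j$ between $b_i$ and $b_j$. By induction, every edge of the chain has $\gcd(b_i,b_j) = c$, and the sum of $1/b_ib_j$ along the chain is $1/bb'$. The vectors of height zero are the multiples of $(-b_j,b_i)/c$. At most one of them has value $k$, and it has $1/|uv| \leq c^2/b_ib_j$. The whole chain therefore contributes at most $c^2/bb' \leq 1$.

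\smallskip

(iii) On an arrow at the vertex $i$, the height is $ub_i \neq 0$.
\end{proof}

\section{Geometry of the Error Term}

Every edge of $\Gamma$ may carry vectors of nonzero height, and the number of edges is not bounded in terms of $m$. To estimate all of them at once, we treat the graph as a network carrying a conserved flow.

\smallskip

Define the \emph{depth} of a vertex to be $A_i = N_i/b_i$. The depths are at least $m$, and the ends of the arrows have infinite depth. The \emph{flow} along an edge from $i$ to $j$ is
\[
\Delta_{ij} = b_i N_j - b_j N_i.
\]
It is antisymmetric, and is positive exactly when $A_i < A_j$.

\begin{lemma}
\label{lem:flow}
At every exceptional vertex, $\sum_{j \sim i} \Delta_{ij} = N_i \zeta_i$. Consequently, if $A$ is a real number which is not the depth of a vertex, the total flow along the edges with $A_i < A < A_j$ is
\[
W(A) = \sum_{A_i < A} N_i \zeta_i.
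\]
\end{lemma}

\begin{proof}
The first statement follows from \eqref{eq:balance}. Sum it over the vertices of depth less than $A$. The edges joining two such vertices cancel, and the edges with $A_i < A < A_j$ remain.
\end{proof}

\begin{lemma}
\label{lem:integral}
Let $0 < k \leq m$, and suppose $(u,v) \in \cS_e(k)$ has height $h$. If $A_i < A_j$, then no other vector in $\cS_e(k)$ has height $h$, and
\[
\frac{1}{|uv|} = \Delta_{ij} \int_{A_i}^{A_j} \frac{dA}{(hA - k)^2}.
\]
If $A_i = A_j$, then this common depth is equal to $k$, and so $k = m$.
\end{lemma}

\begin{proof}
If $A_i = A_j$, then $k = hA_i$. As $h$ is an integer and $0 < k \leq m \leq A_i$, this forces $A_i = k$.

Suppose $A_i < A_j$. Value and height are then independent linear forms, which gives the uniqueness. A direct computation shows that
\[
hA_i - k = -\frac{v\,\Delta_{ij}}{b_i}, \qquad \text{and} \qquad hA_j - k = \frac{u\,\Delta_{ij}}{b_j} \quad \text{if } b_j \neq 0.
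\]
The function $hA - k$ does not vanish at $A_i$ by the first formula, nor anywhere on $A > m$ because $h$ is an integer. If $b_j \neq 0$, the integral is
\[
\frac{A_j - A_i}{(hA_i - k)(hA_j - k)} = -\frac{1}{uv\,\Delta_{ij}}.
\]
If $e$ is an arrow, then $h = ub_i$ and the integral is $1/h(hA_i - k)$, which has the same value.
\end{proof}

For $0 < \theta < 1$, the partial fraction expansion of the cotangent gives
\begin{equation}
\label{eq:B}
B(\theta) = \frac{1 - \pi\theta \cot \pi\theta}{\theta^2} = \sum_{h \neq 0} \frac{1}{h(h - \theta)} = \sum_{h \geq 1} \frac{2}{h^2 - \theta^2}.
\end{equation}
This function is increasing, tends to $\pi^2/3$ at $0$, and satisfies $B(\frac12) = 4$.

\begin{theorem}
\label{thm:main}
Let $R$ be the local ring at a closed point of a normal complex surface, and $\fa \subseteq \fm$ a nonzero ideal whose zero scheme is reduced away from the closed point. Suppose $k$ is an integer with $2 \leq k < m$.
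\begin{itemize}
\item
If $\K$ is integral, then
\[
0 < \Theta(k) - L(k) \leq e(R)\, B(k/m) + \varepsilon.
\]
\item
In general,
\[
|\Theta(k) - L(k)| \leq \frac{15}{\pi^2} \bigl( e(R)\, B(k/m) + \varepsilon \bigr).
\]
\end{itemize}
\end{theorem}

\begin{proof}
For the moment allow any integer $1 \leq k < m$. By Lemmas \ref{lem:integral} and \ref{lem:flow}, the sum of $1/|uv|$ over all edges $e$ and all vectors of nonzero height in $\cS_e(k)$ is at most
\[
\sum_{h \neq 0} \int_m^\infty \frac{W(A)\, dA}{(hA - k)^2}
= \sum_i N_i \zeta_i \sum_{h \neq 0} \frac{1}{h(hA_i - k)}
= \sum_i b_i \zeta_i\, B(k/A_i)
\leq e(R)\, B(k/m).
\]
Using Theorem~\ref{thm:trace} and Proposition~\ref{prop:zero}(i), write
\[
T(k) = \frac{F \cdot F}{k^2} + T_0(k) + T_1(k).
\]
Here $T_1(k)$ is the sum of $\cos 2\pi(u\kappa_i + v\kappa_j)/|uv|$ over the vectors of nonzero height, together with those of height zero on the old chains. By the estimate above and Proposition~\ref{prop:zero}(ii), the sum of $1/|uv|$ over these vectors is at most
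\[
M(k) = e(R)\, B(k/m) + \varepsilon.
\]

Now let $k \geq 2$. Remark~\ref{rem:mobius} and Proposition~\ref{prop:zero}(i) give
\[
\Theta(k) - L(k) = \sum_{d \mid k} \frac{\mu(d)}{d^2}\, T_1(k/d).
\]
Since $M$ is increasing and $\sum_{d \geq 1} |\mu(d)|/d^2 = 15/\pi^2$, the general bound follows. If $\K$ is integral, all of the cosines are equal to one, and the right side is the sum of $1/|uv|$ over the primitive vectors occurring in $T_1(k)$. This is at most $M(k)$. It is positive, because an arrow at the vertex $i$ carries the primitive vector $(1, k - N_i)$.
\end{proof}

\section{Computations}

We first carry out the comparison for a curve whose free points have fractional weights. It is one of the motivating examples in \cite{Tuc}.

\begin{example}[Two Transverse Cusps]
\label{ex:cusps}
Let $C$ be the plane curve $(x^3 - y^2)(x^2 - y^3) = 0$, so that $m = 4$. Its jumping numbers less than one are $\frac12$, $\frac{7}{10}$, and $\frac{9}{10}$, with multiplicities $1$, $2$, and $2$. From these one finds
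\[
\Theta(2) \approx 2.552, \qquad \Theta(3) \approx 0.627, \qquad \Theta(4) \approx -4.264.
\]
After one blow-up, each branch is smooth and simply tangent to the exceptional curve. At both points of tangency $\nu_p(t) = 4 + \min(2t,1)$, and so $L(2) = \frac12 + \frac12 = 1$ and $L(3) = 0$. The change of sign at $k = m$ will be explained by Theorem~\ref{thm:mult}.
\end{example}

\begin{example}[Rational Singularities]
At a rational singularity which is not smooth, the minimal resolution is a log resolution of $\fm$ and its dual graph is a tree \cite{Art}. Taking it for $X_0$, we have $\varepsilon = n - 1$, where $n$ is the number of exceptional curves. For a Du Val singularity of type $A_n$, $D_n$, or $E_n$, the divisor $\K$ is integral and $e(R) = 2$. Every ideal of finite colength in such a ring therefore satisfies
\[
0 < \Theta(k) - L(k) \leq n + 7 \qquad \text{for } 2 \leq k \leq m/2.
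\]
\end{example}

\begin{example}[Cones over Plane Curves]
\label{ex:cone}
Let $R$ be the local ring at the vertex of the cone over a smooth projective plane curve of degree $d$. The case $d = 1$ is that of a smooth surface. The blow-up $X_0$ of the vertex has a single exceptional curve, $\K$ is integral, $\varepsilon = 0$, and $e(R) = d$.

For $\fa = \fm^m$ we may take $Y = X_0$. Then $L(k) = 0$, and the graph is a single exceptional vertex with $dm$ arrows. For $2 \leq k < m$, Theorem~\ref{thm:trace} gives
\[
\Theta(k) = d \sum_{\gcd(u,k) = 1} \frac{1}{u(u - k/m)}.
\]
If $k$ tends to infinity through the primes and $k/m$ tends to $\theta \in (0,1)$, this converges to $e(R)\, B(\theta)$. Thus both the function $B$ and the factor $e(R)$ are optimal in the first part of Theorem~\ref{thm:main}. Taking $d = 1$ and $m = 2k$ shows that the constant $4$ is optimal on a smooth surface.
\end{example}

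\section{Applications to Smooth Surfaces}

In this section $X$ is smooth, and $C$ is a reduced curve of multiplicity $m \geq 2$ with $r$ analytic branches. We take $Y$ to be the smallest log resolution of $C$ which dominates the blow-up of the origin, and denote the first exceptional curve by $E_0$. Then $\Gamma$ is a tree of rational curves, $N_0 = m$, $b_0 = \zeta_0 = 1$, and $\zeta_i = 0$ for $i \neq 0$. The valence $w_0$ is the number of tangent lines of $C$. Every point which is blown up lies on the strict transform of $C$, so
\begin{equation}
\label{eq:deep}
N_i \geq A_i > m \qquad \text{for every exceptional vertex } i \neq 0.
\end{equation}
Let $n_k$ be the number of infinitely near points at which $C$ has multiplicity $k$, including the origin and the satellite points.

\smallskip

We begin by collecting some well known consequences of isospectrality. These use cosines, where $\Theta$ uses sines.

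\begin{proposition}
\label{prop:cos}
Let $C$ and $C'$ be isospectral, of multiplicities $2 \leq m \leq m'$. Then $m' \leq 2m$ and $\sum_k k(k-1) n_k = \sum_k k(k-1) n_k'$. If $m < m'$, then $C$ has exactly two tangent lines.
\end{proposition}

\begin{proof}
The common log canonical threshold is at least $1/m$ and at most $2/m'$, so $m' \leq 2m$. The sawtooth terms in Proposition~\ref{prop:mult} are odd in $\lambda$, and $\sum_i (w_i - 2) = r - 2$. For every integer $k \geq 0$ it follows that
\[
2 \sum_{0 < \lambda < 1} \mult(\lambda) \cos (2\pi k\lambda) = 2 - r + \sum_{N_i \mid k} (w_i - 2) N_i.
\]
Taking $k = 1$ shows that $r = r'$. Taking $k = 0$ shows that the Milnor numbers agree, as they are given by $1 + \sum (w_i - 2) N_i$ \cite{AC}. By the formulas of Milnor \cite{Mil} and Noether \cite{Cas}, the sum $\sum k(k-1) n_k$ is the Milnor number plus $r - 1$. Finally, if $m < m'$, then $k = m$ and \eqref{eq:deep} give $w_0 = 2$.
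\end{proof}

\begin{theorem}
\label{thm:sequence}
Let $C$ and $C'$ be isospectral reduced plane curve singularities of multiplicities $2 \leq m \leq m'$. Then $|L(k) - L'(k)| < B(k/m)$ for $2 \leq k < m$, and
\[
\sum_{k \geq 2} |n_k - n_k'| \leq 2m \log m + 25m.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, both $L(k)$ and $L'(k)$ lie in the interval $[\Theta(k) - B(k/m), \Theta(k))$. This proves the first statement. From \eqref{eq:B} we have $B(\theta) \leq \frac{2}{1 - \theta^2} + \frac32$, and hence
\[
\sum_{2 \leq k < m} |L(k) - L'(k)| \leq \sum_{k=1}^{m-1} \Bigl( \frac{m}{m-k} + \frac{m}{m+k} + \frac32 \Bigr) \leq m \Bigl( \log 2m + \frac52 \Bigr).
\]

Next we compare $L(k)$ with $n_k$. Adding the proximity equalities \cite{Cas} along a branch shows that its multiplicities at satellite points sum to one less than its multiplicity at the origin. Thus $C$ passes through at most $m - 1$ satellite points. If $C$ is tangent to $E$ at a free point $p$, then it passes through the satellite point $E \cap E_p$. So there are also at most $m - 1$ free points of tangency. Every other free point makes the same contribution to $n_k$ and to $L(k)$. It follows that
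\[
\sum_{k \geq 2} |n_k - L(k)| \leq 1 + (m-1) + 2(m-1) = 3m - 2,
\]
where the three terms account for the origin, the satellite points, and the points of tangency. For $C'$ the corresponding bound is $3m' - 2 \leq 6m - 2$. Altogether,
\[
D := \sum_{2 \leq k < m} |n_k - n_k'| \leq m \Bigl( \log 2m + \frac{23}{2} \Bigr) - 4.
\]

It remains to consider $k \geq m$. By Proposition~\ref{prop:cos},
\[
\Bigl| \sum_{k \geq m} k(k-1)(n_k - n_k') \Bigr| \leq m(m-1)\, D.
\]
If $m' = m$, only $k = m$ occurs on the left, so $|n_m - n_m'| \leq D$. If $m' > m$, then $C$ has two tangent lines. Hence $n_m = 1$ and $n_k = 0$ for $k > m$, and we get $\sum_{k \geq m} n_k' \leq D + 1$. In either case $\sum_{k \geq 2} |n_k - n_k'| \leq 2D + 2$, which is less than $2m\log m + 25m$.
\end{proof}

Theorem~\ref{thm:main} shows that $\Theta(k)$ is positive for $2 \leq k < m$. At $k = m$, the self-intersection of $E_0$ enters the trace formula, and it is often negative enough to change the sign.

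\begin{theorem}
\label{thm:mult}
Suppose that $L(m/\ell) = 0$ for every odd divisor $\ell$ of $m$ with $1 < \ell < m$, and that either $m$ is even or $C$ has no smooth branch. (Both conditions are automatic when $m$ is a power of two.)
\begin{enumerate}[(i)]
\item
If $C$ has at least two tangent lines, then $m$ is the least integer $k \geq 2$ with $\Theta(k) \leq 0$.
\item
No reduced plane curve isospectral to $C$ has multiplicity greater than $m$.
\end{enumerate}
\end{theorem}

\begin{proof}
If an isospectral curve had multiplicity $m' > m$, then Theorem~\ref{thm:main} would give $\Theta(m) > 0$, and $C$ would have two tangent lines by Proposition~\ref{prop:cos}. For both statements it is therefore enough to show that $\Theta(m) \leq 0$ when $w_0 \geq 2$.

By Theorem~\ref{thm:trace}, Remark~\ref{rem:mobius}, and \eqref{eq:deep},
\begin{equation}
\label{eq:atm}
\Theta(m) = E_0 \cdot E_0 + \sum_e \sum_{\substack{(u,v) \in \cS_e(m) \\ \text{primitive}}} \frac{1}{|uv|}.
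\end{equation}
Orient the edges away from $0$. Summing Lemma~\ref{lem:flow} over the vertices beyond an edge shows that its flow $\Delta$ is the sum of the multiplicities of the branches to which it leads. As $w_0 \geq 2$, we have $0 \leq \Delta < m$. Edges with $\Delta = 0$ contribute nothing to \eqref{eq:atm}, by Lemma~\ref{lem:integral} and \eqref{eq:deep}.

\smallskip

Fix an edge $e$ with $\Delta > 0$, and let $H_e$ be the set of heights of all primitive vectors of value $m$, now allowing $uv = 0$. A primitive vector of height zero has value at most $\Delta < m$, so $0 \notin H_e$. We claim that $H_e$ does not contain two consecutive integers. Otherwise there is a vector $\xi$ of value $0$ and height $1$. Together with $\xi' = (-b_j, b_i)$, which has value $\Delta$ and height $0$, it forms a basis of $\Z^2$. Then $\ell = m/\Delta > 1$ is an integer, the vectors of value $m$ are the $h\xi + \ell\xi'$, and $H_e$ consists of the integers prime to $\ell$. Since two of these are consecutive, $\ell$ is odd. If $\Delta = 1$, then $m$ is odd and $e$ leads to a smooth branch. If $\Delta \geq 2$, then $e$ is not an arrow because $\xi'$ is primitive. By the proof of Proposition~\ref{prop:zero}(i), it corresponds to an interval of slope $\Delta$, and so $L(m/\ell) > 0$. Both possibilities have been excluded.

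\smallskip

It follows that the $n$-th positive element of $H_e$ is at least $2n - 1$, and its $n$-th negative element is at most $-(2n-1)$. Comparing term by term, we find that for $A > m$
\[
\sum_{h \in H_e} \frac{1}{(hA - m)^2} \leq \sum_{h \text{ odd}} \frac{1}{(hA - m)^2}.
\]
On an edge starting at $0$, the vector of height one is $(1,0)$. It does not occur in \eqref{eq:atm}, so for these edges we may drop the term $h = 1$ from both sides. The total flow across a depth $A > m$ is $m = \sum_{j \sim 0} \Delta_{0j}$, and the part carried by edges not starting at $0$ is the sum of those $\Delta_{0j}$ with $A_j < A$. Lemma~\ref{lem:integral} now gives
\begin{align*}
\Theta(m) &\leq E_0 \cdot E_0 + \sum_{j \sim 0} \Delta_{0j} \int_{A_j}^\infty \frac{dA}{(A - m)^2} + \sum_{h \text{ odd},\ h \neq 1} m \int_m^\infty \frac{dA}{(hA - m)^2} \\
&= E_0 \cdot E_0 + \sum_{j \sim 0} b_j + \sum_{h \text{ odd},\ h \neq 1} \frac{1}{h(h-1)}.
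\end{align*}
The first two terms add up to $-1$ by \eqref{eq:balance}. The last sum is $\sum_{n \geq 1} 1/n(n+1) = 1$. Hence $\Theta(m) \leq 0$.
\end{proof}

\begin{remark}
Some hypothesis is needed in part (i). The curves of Example~\ref{ex:D} have two tangent lines and multiplicity $3$, yet $\Theta(3) > 0$ because $x \cot x$ is decreasing on $(0,\pi)$. A proof that the spectrum determines the multiplicity of every reduced plane curve will therefore require more than this sign test.
\end{remark}

\end{document}
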